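\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\kk}{\Bbbk}
\newcommand{\op}{\mathrm{op}}
\newcommand{\otl}{\mathbin{\overline{\otimes}^{\ell}}}
\newcommand{\otr}{\mathbin{\overline{\otimes}^{r}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\injdim}{injdim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{hypothesis}[equation]{Standing Hypothesis}

\begin{document}

\title{An embedding criterion for the Brown--Goodearl conjecture}
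\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a noetherian Hopf algebra is Auslander Gorenstein and Artin--Schelter Gorenstein whenever it embeds, merely as an algebra, in a matrix ring over an algebra built from the base field by skew polynomial extensions, filtered deformations and inversions of normal elements. No growth condition is imposed, and the larger ring need not be finite or flat over the Hopf algebra. A noetherian weak Hopf algebra with bijective antipode and such an embedding is a finite direct sum of Artin--Schelter Gorenstein weak Hopf algebras. The Auslander Gorenstein property persists when arbitrary Ore localizations are allowed, and the noetherian hypothesis is automatic for orders in artinian rings.
\end{abstract}

\maketitle

\section*{Introduction}

All algebras in this paper are defined over a fixed field $\kk$, and noetherian means left and right noetherian. Finite-dimensional Hopf algebras are self-injective, and affine commutative Hopf algebras are Gorenstein. The Brown--Goodearl conjecture \cite{BG} predicts a common generalization. In the form of \cite[Question 1.1]{Br}, it says that every noetherian Hopf algebra is both Auslander Gorenstein and Artin--Schelter (AS) Gorenstein. The first property provides a dimension theory for modules. The second is the hypothesis under which Lu, Wu and Zhang defined the homological integral \cite{LWZ1}.

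The known cases are surveyed in \cite[\S3]{Br}. Wu and Zhang proved the conjecture for affine noetherian Hopf algebras satisfying a polynomial identity (PI) \cite{WZ}, and Huang, Tang, Wang and Zhang have shown that affineness is automatic there \cite{HTWZ}. The other cases in that survey use detailed information about the Hopf algebra itself, such as a tower of Ore extensions or a filtration whose associated graded ring has enough normal elements \cite{LWZ2}. Some expected properties are now known for all noetherian Hopf algebras: Sciandra proved that the antipode is bijective \cite{Sc}, and Zhao and Zhou proved homogeneity for Gelfand--Kirillov (GK) dimension \cite{ZZ}.

Rogalski, Won and Zhang extended the homological integral to weak Hopf algebras \cite{RWZ2}. They asked whether every noetherian weak Hopf algebra is a finite direct sum of AS Gorenstein weak Hopf algebras \cite[Question 5.6]{RWZ2}, and proved this for those that are finite over an affine center \cite{RWZ1,RWZ2}.

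We show that structural information about the Hopf algebra can be replaced by information about any algebra containing it. The ambient algebras are the following variants of constructible algebras \cite[Chapter 9]{MR} and of Schofield's stratiform rings \cite{Sch}.

\begin{definition}\label{def:tower}
An algebra is \emph{stratified} if it is obtained from $\kk$ by finitely many steps $A'\rightsquigarrow A$ of the following kinds.
\begin{enumerate}
\item[(a)] $A=A'[z;\sigma]$ for a $\kk$-algebra automorphism $\sigma$ of $A'$.
\item[(b)] $A$ has an exhaustive algebra filtration $A_0\subseteq A_1\subseteq\cdots$ with $\gr A\cong A'$. The $A_i$ may be infinite-dimensional.
\item[(c)] $A$ is the localization of $A'$ at a two-sided Ore set of nonzero elements.
\end{enumerate}
The number of steps of kind (a) is the \emph{length} of the construction. The algebra is \emph{elementary} if each Ore set used consists of the powers of a normal element.
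\end{definition}

\begin{theorem}\label{thm:A}
Let $H$ be a noetherian Hopf algebra which is isomorphic, as an algebra, to a subalgebra of $M_r(A)$ for some elementary algebra $A$. Then $H$ is Auslander Gorenstein and AS Gorenstein.
\end{theorem}

Elementary algebras include Weyl algebras, quantum tori, enveloping algebras of finite-dimensional Lie algebras, group algebras of poly-$\mathbb Z$ groups, and $U_q(\mathfrak g)$ at generic $q$ \cite[\S10]{DP}. They also include connected Hopf algebras of finite GK dimension over an algebraically closed field of characteristic zero \cite{Zh}. An algebra which is free of rank $r$ as a right module over a subalgebra $A$ embeds in $M_r(A)$, and this covers polycyclic-by-finite groups and finite-dimensional Lie superalgebras. Generic $\mathcal O_q(G)$ embeds in a tensor product of two quantum Borel algebras \cite[Chapter 9]{Jo}. An affine noetherian PI algebra embeds in a matrix ring over a field \cite{An}, hence in some $M_r(\kk[x_1,\dots,x_n,f^{-1}])$.

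Theorem~\ref{thm:A} thus gives one proof for these known cases, some of which have exponential growth. Its new content is that it applies to every noetherian \emph{subalgebra} of these algebras, or of their tensor products, that carries a Hopf structure of its own. It is a special case of our main result.

\begin{theorem}\label{thm:B}
Let $H$ be a weak Hopf algebra with bijective antipode which embeds as an algebra in $M_r(A)$, where $A$ is stratified of length $n$. Assume either that $H$ is noetherian or that $H$ has an artinian classical quotient ring.
\begin{enumerate}
\item $H$ is noetherian and Auslander Gorenstein, and $\injdim H\le n$.
\item If $A$ is elementary, then $H$ is a finite direct sum, as a weak Hopf algebra, of AS Gorenstein weak Hopf algebras. Each summand satisfies the Van den Bergh condition.
\end{enumerate}
\end{theorem}

Part (1) applies, for instance, to any Ore Hopf domain inside a Weyl skew field. Without the Hopf structure the conclusions fail, as $\kk+x\kk[x,y]$ and $\kk[x^3,x^4,x^5]$ show. Some chain condition is also necessary, since the Hopf algebra $\kk\langle x,y\rangle$ embeds as an algebra in the group algebra of a poly-$\mathbb Z$ group of exponential growth. In finite GK dimension we obtain a statement that assumes neither a chain condition nor injectivity.

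\begin{corollary}\label{cor:C}
Let $H$ be a Hopf algebra with $\GKdim H<\infty$, and let $\phi$ be an algebra map from $H$ to an elementary algebra. Suppose that $\ker\phi\subseteq\ker\epsilon$ and that $\ker\phi$ contains no nonzero biideal. Then $H$ is an affine noetherian domain which is Auslander Gorenstein and AS Gorenstein. In particular, this holds for every Hopf algebra that embeds as an algebra in a Weyl algebra, a quantum torus or the enveloping algebra of a finite-dimensional Lie algebra.
\end{corollary}

We do not prove the conjecture for arbitrary noetherian Hopf algebras: the embedding is used in an essential way.

The proof imitates the translation of a point of an algebraic group by a generic point. For $W=A^r$, the functor $M\mapsto M\otl W$ takes $H$-modules to $H\otimes A^{\op}$-modules and commutes with duality. This rests on a calculation in \cite{RWZ2}, due in the Hopf case to Brown and Zhang \cite{BZ}. The translate of a nonzero module is never torsion over $H$, so it can be studied at the minimal primes of $H$, where the coefficients are simple artinian. For this to work, $H$ must be generically self-injective. We prove that in Section~\ref{sec:generic} by a Perron--Frobenius argument; compare Skryabin's theorem on quotient rings of residually finite-dimensional noetherian Hopf algebras \cite{Sk}. Section~\ref{sec:aus} deduces the Auslander condition. Section~\ref{sec:AS} shows that the total integral is finite-dimensional, by an induction whose first step adapts a coordinate argument from \cite[\S3]{ZZ}.

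\section{Preliminaries}

Unadorned tensor products are over $\kk$. The \emph{grade} of a finitely generated module $X$ over a noetherian ring $R$ is $j(X)=\inf\{i:\Ext^i_R(X,R)\ne0\}$. The ring is \emph{Auslander Gorenstein} if it has finite injective dimension on both sides and, for all finitely generated left or right modules $X$, every submodule of $\Ext^i_R(X,R)$ has grade at least $i$. An algebra $R$ of injective dimension $d<\infty$ on both sides is \emph{AS Gorenstein} if, for all finite-dimensional left or right modules $V$, the space $\Ext^i_R(V,R)$ is zero for $i\neq d$ and finite-dimensional for $i=d$.

We use the following standard facts about a noetherian Auslander Gorenstein ring $R$.
\begin{enumerate}
\item[(F1)] We have $j(X)=\min\{j(X'),j(X/X')\}$ for $X'\subseteq X$. If $X\ne0$, then $p=j(X)$ is finite and $\Ext^p_R(X,R)$ has grade $p$. A module of grade at least $p$ has finite length modulo the Serre subcategory of modules of grade greater than $p$ \cite[\S4]{Le}.
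\item[(F2)] The ring $R[z;\sigma]$ is Auslander Gorenstein of injective dimension at most $\injdim R+1$ \cite{Ek}. A two-sided Ore localization of $R$ is Auslander Gorenstein of injective dimension at most $\injdim R$ \cite[Proposition 2.1]{ASZ}.
\item[(F3)] If $T$ is $\mathbb N$-filtered with $\gr T=R$, then $T$ is Auslander Gorenstein, $\injdim T\le\injdim R$, and $j_T(X)=j_R(\gr X)$ for every good filtration on $X$ \cite{Bj}, \cite[Chapter III]{LvO}.
\item[(F4)] If $c\in R$ is a regular normal nonunit, then $j_R(X)=j_{R/(c)}(X)+1$ for all finitely generated $R/(c)$-modules $X$ \cite[\S3]{Le}.
\end{enumerate}
We also use the usual comparison of good filtrations. If $\gr T$ is noetherian and $\lambda$ is additive on a Serre subcategory of finitely generated $\gr T$-modules, then $\lambda(\gr X)$, where defined, is independent of the good filtration and additive in $X$.

\begin{lemma}\label{lem:tower}
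Stratified algebras are noetherian domains. The classes of stratified and of elementary algebras are closed under opposites and tensor products. Let $A$ be stratified of length $n$.
\begin{enumerate}
\item If $C$ is a noetherian algebra with minimal primes $P_i$, then $C\otimes A$ is noetherian with minimal primes $P_i\otimes A$.
\item If $Q$ is a simple artinian algebra, then $Q\otimes A$ is Auslander Gorenstein of injective dimension at most $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tensoring with a fixed algebra turns each step of Definition~\ref{def:tower} into a step of the same kind, with Ore sets of regular elements. Such steps preserve noetherian rings, noetherian domains and prime noetherian rings. This proves the opening assertions. In (1), the ideals $P_i\otimes A$ are incomparable primes with nilpotent intersection. Part (2) follows from (F2) and (F3).
\end{proof}

Let $C$ be a noetherian algebra. For a minimal prime $P$, write $Q_P$ for the Goldie quotient ring of $C/P$. A finitely generated left module $X$ has a finite filtration each of whose factors $X_t$ is killed by a minimal prime. Put
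\[
\rho_P(X)=\sum_{PX_t=0}\frac{\operatorname{length}(Q_P\otimes_{C/P}X_t)}{\operatorname{length}Q_P}.
\]
This is Goldie's reduced rank at $P$, normalized so that $\rho_P(C/P)=1$. By Schreier refinement it is well defined and additive. The \emph{rank} of $X$ is $\sum_P\rho_P(X)$. We use the same notation for right modules. For $C\otimes A$-modules we abbreviate $\rho_{P\otimes A}$ to $\rho_P$.

\begin{lemma}\label{lem:rank}
Let $f$ be a nonnegative real function on isomorphism classes of finitely generated left $C$-modules, and put $\bar f=\sum_Pf(C/P)\rho_P$.
\begin{enumerate}
\item Suppose that $f$ is additive on direct sums, vanishes on modules of rank zero, and satisfies $f(X)\le f(X')+f(X/X')$ for all $X'\subseteq X$. Then $f\le\bar f$.
\item If $f$ is additive on short exact sequences, then $f=\bar f$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $PX=0$ and $s$ is the length of $Q_P$, then $X^s$ contains a free $C/P$-module on $s\rho_P(X)$ generators, with quotient of rank zero. This gives (1). It also gives (2), once we know that an additive $f$ vanishes in rank zero. A module of rank zero is filtered by quotients of modules $(C/P)/(C/P)c$ with $c$ regular in $C/P$, and $f$ vanishes on these.
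\end{proof}

\begin{lemma}\label{lem:pure}
Let $A$ be stratified. Then $\rho_P(M\otimes A)=\rho_P(M)$ for all finitely generated $C$-modules $M$. If every nonzero left ideal of $C$ has positive rank, then the same is true of $C\otimes A$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{lem:rank}(2). For the second, consider one step $R'=C\otimes A'\rightsquigarrow R=C\otimes A$ and assume the statement for $R'$. Suppose that $X$ is a nonzero left ideal of $R$ of rank zero.

In case (b), the rank of the associated graded module is an additive function. So $\gr X$ has rank zero by Lemma~\ref{lem:rank}(2), a contradiction. In case (a), the same argument for the filtration by $z$-degree lets us assume that $X$ is graded. Then $X$ contains some $Raz^i\cong Ra$ with $0\ne a\in R'$. In case (c), $X$ also contains some $Ra$ with $0\ne a\in R'$. In both cases $Ra\cong R\otimes_{R'}R'a$ has the same rank as $R'a$, by Lemma~\ref{lem:rank}(2). This is again a contradiction.
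\end{proof}

Now let $H$ be a weak Hopf algebra with bijective antipode $S$. We follow the notation of \cite[\S1]{RWZ2}, and refer to \cite{BNS,NV} for the basic identities. The counital subalgebras $H_t$ and $H_s$ are finite-dimensional, separable, and commute with each other. The monoidal product of left modules is
\[
M\otl N=\Delta(1)(M\otimes N)\cong M\otimes_{H_t}N,
\]
where $x\in H_t$ acts on the right of $M$ as $S^{-1}(x)$. Its unit is $H_t$, with action $h\cdot x=\epsilon_t(hx)=h_1xS(h_2)$. The product of right modules is $M\otr N=(M\otimes N)\Delta(1)$. Right-handed versions of the next two lemmas follow by passing to the weak Hopf algebra $H^{\op}$.

Let $z_1,\dots,z_m$ be the primitive idempotents of $H_t\cap Z(H)$, and put $\bar z_\alpha=S(z_\alpha)$. For a Hopf algebra, $m=1$ and $z_1=1$.

\begin{lemma}\label{lem:types}
Let $M$ and $N$ be left $H$-modules.
\begin{enumerate}
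\item $S^2(z_\alpha)=z_\alpha$ and $\Delta(1)(\bar z_\alpha\otimes1)=\Delta(1)(1\otimes z_\alpha)$. Both $z_\alpha$ and $\bar z_\alpha$ act on $H_t$ as multiplication by $z_\alpha$.
\item If $z_\alpha N\ne0$, then $z_\alpha N$ is a faithful $z_\alpha H_t$-module.
\item $M\otl N\neq0$ if and only if $\bar z_\alpha M\ne0$ and $z_\alpha N\ne0$ for some $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $x\in H_t$ we have $S(x)1_1\otimes1_2=1_1\otimes x1_2$ and $1_1S^{-1}(x)\otimes1_2=1_1\otimes1_2x$. Take $x=z_\alpha$. The first identity is the stated formula for $\Delta(1)$. Comparing the two identities and applying $\mathrm{id}\otimes\epsilon$ gives $S(z_\alpha)=S^{-1}(z_\alpha)$. Finally, $\epsilon_t(z_\alpha x)=z_\alpha x$ and $\epsilon_t(x\bar z_\alpha)=xS(\bar z_\alpha)=xz_\alpha$ for all $x\in H_t$.

(2) The annihilator of $z_\alpha N$ in $H_t$ is $zH_t$ for a central idempotent $z$ of $H_t$. It contains $h\cdot z=h_1zS(h_2)$ for all $h\in H$. The identities $hz=(h_1\cdot z)h_2$ and $zh=h_2(S^{-1}(h_1)\cdot z)$ give $Hz=zH$. So $z$ is central in $H$, and is a sum of idempotents $z_\beta$ with $\beta\ne\alpha$.

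(3) This follows from (1) and (2), since a faithful module over a semisimple algebra is a generator.
\end{proof}

We need an explicit form of the fundamental theorem of Hopf modules; compare \cite[Lemma 1.8]{RWZ2}.

\begin{lemma}\label{lem:iota}
For a left $H$-module $M$, the formula $\iota(m\otimes h)=h_2\otimes S^{-1}(h_1)m$ defines a split $H$-linear injection of $M\otl H$ into the free module $H\otimes M$. Moreover, $\iota(\Delta(1)(m\otimes h))=\iota(m\otimes h)$, and $M\otl H\cong H\otimes_{H_t}M$.
\end{lemma}

\begin{proof}
From $\epsilon_s(g_1)\otimes g_2=1_1\otimes g1_2$ we get
\[
\iota(g_1m\otimes g_2h)=g_2h_2\otimes S^{-1}(\epsilon_s(g_1)h_1)m=g\,\iota(m\otimes h).
\]
Define the $H$-linear map $\pi(g\otimes m)=g_1m\otimes g_2$. The identity $\epsilon_t(h_1)\otimes h_2=S(1_1)\otimes1_2h$ gives $\pi\iota(m\otimes h)=1_1m\otimes1_2h$, so $\pi$ splits $\iota$. The map $\pi$ factors through $H\otimes_{H_t}M$, and in that module $\iota\pi(1\otimes m)=1\otimes1_2S^{-1}(1_1)m=1\otimes m$.
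\end{proof}

\section{Translation functors}

\begin{hypothesis}\label{hyp}
Until the proofs of the results in the introduction, $H$ is a weak Hopf algebra with bijective antipode which is a subalgebra of $M_r(A)$, where $A$ is stratified of length $n$. We put $R=H\otimes A^{\op}$.
\end{hypothesis}

Let $W=A^r$, an $(H,A)$-bimodule, and let $W^\vee=\Hom_{A^{\op}}(W,A)$, an $(A,H)$-bimodule. For a left $H$-module $M$ and a right $H$-module $Y$, define
\[
\Theta M=M\otl W,\qquad \Theta'Y=Y\otr(W^\vee)^{S^2}.
\]
Here $A$ acts on the second factors, and the superscript twists the right $H$-action by $S^2$. Then $\Theta M$ is a left $R$-module and $\Theta'Y$ is a right $R$-module. Both functors are exact and preserve direct sums. Since $\Delta(z_\alpha)=(z_\alpha\otimes1)\Delta(1)$, they take $z_\alpha H$-modules to $z_\alpha R$-modules.

\begin{lemma}\label{lem:theta}
The following statements hold, as do those obtained by exchanging left with right and $\Theta$ with $\Theta'$.
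\begin{enumerate}
\item $\Theta H$ is a finitely generated projective $R$-module.
\item If $M$ is a nonzero $z_\alpha H$-module, then $(\Theta M)^r$ contains a faithful projective $z_\alpha H$-module.
\item If $H$ is noetherian and $M$ is finitely generated, then $\Ext^i_R(\Theta M,R)\cong\Theta'\Ext^i_H(M,H)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta':H\to H^e=H\otimes H^{\op}$ be the multiplicative map $h\mapsto h_1\otimes S(h_2)$, and let $e=\Delta'(1)$. By \cite[Lemma 4.2]{RWZ2}, there are isomorphisms $H^ee\cong H\otl H$ of $(H^e,H)$-bimodules and $eH^e\cong H\otr H^{S^2}$ of $(H,H^e)$-bimodules. Tensoring the second factors over $H$ with $W$ and $W^\vee$, respectively, gives
\[
\Theta H\cong(H\otimes W)e,\qquad\Theta'H\cong e(H\otimes W^\vee).
\]
Here $H\otimes W$ is an $(R,H^e)$-bimodule which is free of rank $r$ over $R$, and $H\otimes W^\vee$ is its $R$-dual. So $\Theta H$ and $\Theta'H$ are finitely generated projective over $R$, and are dual to each other as bimodules. This proves (1).

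It follows that $\Hom_R(\Theta F,R)\cong\Hom_H(F,\Theta'H)\cong\Theta'\Hom_H(F,H)$, naturally in the finitely generated projective module $F$. Applying this to a resolution of $M$ proves (3).

For (2), note that $H\subseteq M_r(A)\cong W^r$ as left $H$-modules. Hence $(\Theta M)^r$ contains $M\otl H\cong H\otimes_{H_t}M$, which is a projective generator over $z_\alpha H$ by Lemma~\ref{lem:types}(2). The other side is the same, because $H^{S^2}\cong H$ as right modules.
\end{proof}

\begin{proposition}\label{prop:noeth}
If $H$ has an artinian classical quotient ring $Q$, then $H$ is noetherian.
\end{proposition}

\begin{proof}
The functor $M\mapsto Q\otimes_H\Theta M$ is exact, and kills no nonzero module by Lemma~\ref{lem:theta}(2). It takes $H$ to a finitely generated module over the noetherian ring $Q\otimes A^{\op}$. So $H$ has no infinite strictly ascending chain of left ideals. The anti-automorphism $S$ gives the other side.
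\end{proof}

Lemma~\ref{lem:theta}(2) concerns faithfulness over $H$. By using several independent copies of $W$, we can arrange faithfulness over $R$.

\begin{lemma}\label{lem:copies}
After replacing $A$ by a tensor power and changing the embedding, we may assume the following for every $\alpha$. For each nonzero left ideal $X$ of $z_\alpha H$, the module $z_\alpha R$ embeds in a finite direct sum of copies of $\Theta X$. The same holds for right ideals and $\Theta'$.
\end{lemma}

\begin{proof}
Put $N=r+1$ and $\widetilde A=A^{\otimes N}$. Let $W^{(s)}=W\otimes_A\widetilde A$, where $A$ maps to the $s$th factor. The new embedding is given by $\bigoplus_{s=1}^NW^{(s)}$.

Put $C=z_\alpha H$ and $\widetilde R=C\otimes\widetilde A^{\op}$. Then $\widetilde R$ is a possibly nonunital subring of $M_r(D)$, where $D$ is the quotient division ring of $A\otimes\widetilde A^{\op}$. So a chain of left annihilators in $\widetilde R$ has at most $r$ strict inclusions.

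Let $J^{(s)}$ be the annihilator in $\widetilde R$ of $X\otl W^{(s)}$. This module lies in a projective module, so $J^{(s)}$ is the left annihilator of a subset of $\widetilde R$. By Lemma~\ref{lem:theta}(2), $J^{(s)}\cap C=0$. Moreover, $J^{(s)}$ is the tensor product of the annihilator of $\Theta X$ with the remaining $N-1$ factors $A^{\op}$. It is therefore stable under all linear operators on those factors.

Put $J_0=\widetilde R$ and $J_t=J^{(1)}\cap\dots\cap J^{(t)}$. Then $J_{t-1}=J_t$ for some $t\le N$. Thus $J_t$ is stable under all linear operators on the factors numbered $t,\dots,N$. It is symmetric in the first $t$ factors, so it is stable under all linear operators on each of the $N$ factors. Hence $J_t=(J_t\cap C)\otimes\widetilde A^{\op}=0$, and $\bigoplus_sX\otl W^{(s)}$ is faithful. By the chain condition, finitely many of its elements already have zero common annihilator. The argument for right ideals is symmetric.
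\end{proof}

\section{Duality at the minimal primes}\label{sec:generic}

From now on $H$ is noetherian. We write $M^\dagger=\Hom_H(M,H)$, on either side. Let $\mathcal P$ be the set of minimal primes $P$ such that $(H/P)^\dagger\ne0$ for the left module $H/P$. Define $\mathcal P'$ in the same way using right modules.

\begin{theorem}\label{thm:generic}
Let $M$ be a finitely generated left $H$-module.
\begin{enumerate}
\item $M^\dagger=0$ if and only if $\rho_P(M)=0$ for all $P\in\mathcal P$.
\item $\Ext^q_H(M,H)^\dagger=0$ for all $q\ge1$.
\end{enumerate}
The same statements hold for right modules, with $\mathcal P'$ in place of $\mathcal P$.
\end{theorem}

\begin{proof}
The statements concern only $H$, so in this proof we may use the embedding of Lemma~\ref{lem:copies}. It suffices to treat modules over one factor $C=z_\alpha H$. Put $T=z_\alpha R=C\otimes A^{\op}$, let $P_i$ be the minimal primes of $C$, and write $\rho_i=\rho_{P_i}$. Define nonnegative matrices by
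\[
a_{ij}=\rho_j(\Theta(C/P_i)),\qquad a'_{ij}=\rho_j(\Theta'(C/P_i)),
\]
and let $\mu$ and $\mu'$ be their spectral radii. Lemma~\ref{lem:rank}(2) gives $\rho_j(\Theta M)=\sum_i\rho_i(M)a_{ij}$, and similarly on the right.

If $X$ is a nonzero left ideal of $C$, then $\rho_j(\Theta X)>0$ for all $j$, by Lemma~\ref{lem:copies}. In particular, $X$ has positive rank. By Lemma~\ref{lem:pure}, every nonzero left ideal of $T$ has positive rank.

By the Perron--Frobenius theorem, there is a nonzero vector $v\ge0$ with $\sum_ja'_{ij}v_j=\mu'v_i$. Put $\nu=\sum_iv_i\rho_i$, regarded as a function on right $C$-modules and on right $T$-modules. Then
\[
\nu(\Theta'Y)=\mu'\nu(Y).
\]
As $\nu(T)>0$, Lemma~\ref{lem:copies} shows that $\nu(Y)>0$ for every nonzero right ideal $Y$ of $C$.

For finitely generated left modules $M$ over $C$ and $X$ over $T$, define
\[
f(M)=\nu(M^\dagger),\qquad F(X)=\nu(\Hom_T(X,T)).
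\]
Since $M^\dagger$ embeds in a free module, $f(M)=0$ if and only if $M^\dagger=0$. Lemmas~\ref{lem:pure} and \ref{lem:theta}(3) give
\[
F(M\otimes A^{\op})=f(M),\qquad F(\Theta M)=\mu'f(M).
\]
Both $f$ and $F$ satisfy the hypotheses of Lemma~\ref{lem:rank}(1), because $\Hom$ is left exact and nonzero left ideals have positive rank. Put $u_i=f(C/P_i)$. Then $f\le\sum_iu_i\rho_i$ and $F\le\bar F=\sum_iu_i\rho_i$. Evaluating the second inequality at $\Theta(C/P_i)$ gives
\begin{equation}\label{eq:PF}
\mu'u_i\le\sum_ja_{ij}u_j.
\end{equation}

Let $I=\{i:u_i>0\}$, which is nonempty since $f(C)>0$. For $i\in I$, the module $C/P_i$ maps onto a nonzero left ideal, so $a_{ij}>0$ for all $j$. The matrix $(a_{ij})_{i,j\in I}$ therefore has a strictly positive left eigenvector $w$, with eigenvalue $\mu_I\le\mu$. Pairing \eqref{eq:PF} with $w$ gives $\mu'\le\mu_I\le\mu$. By symmetry $\mu\le\mu'$, so the three numbers agree. It follows that \eqref{eq:PF} is an equality for every $i\in I$. In other words, $F=\bar F$ on $\Theta(C/P_i)$ for $i\in I$.

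The class of modules on which $F=\bar F$ is closed under finite direct sums. It is also closed under submodules and quotients, since for $X$ in the class and $X'\subseteq X$ we have
\[
\bar F(X)=F(X)\le F(X')+F(X/X')\le\bar F(X')+\bar F(X/X')=\bar F(X).
\]
By Lemma~\ref{lem:copies} the class contains $T$, and hence all finitely generated $T$-modules. Therefore $f=\sum_iu_i\rho_i$, which proves (1).

An exact sequence $0\to K\to C^s\to M\to0$ now gives
\[
\nu(\Ext^1_C(M,C))=f(K)-f(C^s)+f(M)=0.
\]
So $\Ext^1_C(M,C)$ cannot map onto a nonzero right ideal. Dimension shifting proves (2).
\end{proof}

Call an $H$-module \emph{torsion} if $M^\dagger=0$ for all its finitely generated submodules $M$. By Theorem~\ref{thm:generic}(1), torsion modules are closed under submodules, quotients, extensions and direct sums. For $P\in\mathcal P$, a left $H/P$-module $M$ is torsion exactly when $Q_P\otimes_{H/P}M=0$. For the other minimal primes $P$, all left $H/P$-modules are torsion.

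\begin{lemma}\label{lem:bimodule}
Let $P\in\mathcal P$, and consider the $(H/P,H)$-bimodule $I=(H/P)^\dagger$. There are a prime $P'\in\mathcal P'$ and a sub-bimodule $I_0\subseteq I$ such that $I_0P'=0$, the right module $I/I_0$ is torsion, and $I_0\otimes_{H/P'}Q_{P'}$ is an invertible $(Q_P,Q_{P'})$-bimodule.
\end{lemma}

\begin{proof}
Let $\mathcal A$ and $\mathcal A'$ be the categories of finitely generated left and right modules modulo torsion. By Theorem~\ref{thm:generic}, $(-)^\dagger$ induces exact functors between them. The kernel and cokernel of $M\to M^{\dagger\dagger}$ are $\Ext^1(\operatorname{Tr}M,H)$ and $\Ext^2(\operatorname{Tr}M,H)$, where $\operatorname{Tr}$ is the Auslander transpose. These are torsion, so the functors are inverse dualities.

Morphisms in $\mathcal A$ between $H/P$-modules are the $Q_P$-linear maps between their localizations. The simple objects of $\mathcal A$ are the uniform left ideals of the rings $H/P$ with $P\in\mathcal P$. The analogous statements hold in $\mathcal A'$.

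Thus $H/P$ is a direct sum of copies of one simple object of $\mathcal A$. By duality, $I\cong U^s$ in $\mathcal A'$ for a uniform right ideal $U$ of some $H/P'$ with $P'\in\mathcal P'$. Neither $I$ nor $U^s$ has a nonzero torsion submodule, so some submodule of $I$ with torsion quotient embeds in $U^s$. Hence $I_0=\{x\in I:xP'=0\}$ has torsion quotient.

The endomorphisms of $H/P$ in $\mathcal A$ are the right multiplications by elements of $Q_P$. By duality, the left action of $H/P$ on $I_0$ extends to an isomorphism
\[
Q_P\cong\End_{\mathcal A'}(I_0)=\End_{Q_{P'}^{\op}}(I_0\otimes_{H/P'}Q_{P'}).
\]
Since $Q_{P'}$ is simple artinian, this proves invertibility.
\end{proof}

\section{The Auslander condition}\label{sec:aus}

Let $X$ be a finitely generated left $R$-module. Choose a finite filtration by $R$-submodules each of whose factors $X_t$ is killed by a minimal prime of $H$. The \emph{layers} of $X$ are the $Q_P\otimes A^{\op}$-modules $Q_P\otimes_{H/P}X_t$, where $P\in\mathcal P$ and $PX_t=0$. The rings $Q_P\otimes A^{\op}$ are Auslander Gorenstein by Lemma~\ref{lem:tower}.

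\begin{definition}
The \emph{generic grade} $g(X)$ is the least grade of a layer of $X$, or $\infty$ if there is no nonzero layer. For right modules it is defined in the same way, using $\mathcal P'$.
\end{definition}

By (F1) and Schreier refinement, $g(X)$ is independent of the filtration, and
\begin{equation}\label{eq:exact}
g(X)=\min\{g(X'),g(X/X')\}\qquad\text{for }X'\subseteq X.
\end{equation}
We have $g(X)=\infty$ if and only if $X$ is torsion as an $H$-module.

\begin{proposition}\label{prop:grade}
Let $X$ be a finitely generated left or right $R$-module, and put $X^i=\Ext^i_R(X,R)$.
\begin{enumerate}
\item $g(X^i)\ge i$ for all $i$.
\item $X^i$ is torsion if $i<g(X)$ or $i>n$.
\item If $g(X)=p<\infty$, then $g(X^p)=p$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat left modules. First suppose that $PX=0$ for a minimal prime $P$ of $H$. Consider the change of rings spectral sequence of right $R$-modules
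\[
\Ext^i_{R/PR}\bigl(X,\Ext^q_H(H/P,H)\otimes A^{\op}\bigr)\Longrightarrow X^{i+q}.
\]
As a right $H$-module, a term in row $q$ is a subquotient of a direct sum of copies of $\Ext^q_H(H/P,H)$. By Theorem~\ref{thm:generic}, the rows $q\ge1$ are torsion. If $P\notin\mathcal P$, then row $0$ vanishes, so $X$ and all the $X^i$ are torsion.

Suppose that $P\in\mathcal P$. Take $P'$ and $I_0$ from Lemma~\ref{lem:bimodule}, and put $L=I_0\otimes_{H/P'}Q_{P'}$. Then the map $\Ext^i_{R/PR}(X,I_0\otimes A^{\op})\to X^i$ has torsion kernel and cokernel. Its source is killed by $P'$, and has the single layer
\[
\Ext^i_{R/PR}(X,L\otimes A^{\op})\cong
\Ext^i_{Q_P\otimes A^{\op}}\bigl(Q_P\otimes_{H/P}X,\ Q_P\otimes A^{\op}\bigr)\otimes_{Q_P}L.
\]
Tensoring with $L$ is a Morita equivalence, so it preserves grade. The three statements now follow from Lemma~\ref{lem:tower}(2) and (F1).

In general we use induction on the length of a filtration. For an exact sequence $0\to Y\to X\to Z\to0$, parts (1) and (2) pass from $Y$ and $Z$ to $X$ by \eqref{eq:exact}. For (3), consider
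\[
Y^{p-1}\to Z^p\to X^p\to Y^p\to Z^{p+1}.
\]
The first term is torsion and the last has generic grade greater than $p$. At least one of $Y^p$ and $Z^p$ has generic grade exactly $p$. Hence $g(X^p)=p$.
\end{proof}

\begin{theorem}\label{thm:aus}
The algebra $H$ is Auslander Gorenstein, with $\injdim H\le n$. For finitely generated left modules $M$ and right modules $Y$, we have $j(M)=g(\Theta M)$ and $j(Y)=g(\Theta'Y)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:theta}(2,3), $\Ext^i_H(M,H)$ vanishes if and only if $\Ext^i_R(\Theta M,R)$ is torsion. Proposition~\ref{prop:grade}(2,3) therefore gives the formulas for the grade and the bound on injective dimension, on both sides. If $Y\subseteq\Ext^i_H(M,H)$, then $\Theta'Y\subseteq\Ext^i_R(\Theta M,R)$. Thus $j(Y)=g(\Theta'Y)\ge i$ by \eqref{eq:exact} and Proposition~\ref{prop:grade}(1). The other side is symmetric.
\end{proof}

\section{The homological integral and the decomposition theorem}\label{sec:AS}

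It remains to show that the total integral $\bigoplus_i\Ext^i_H(H_t,H)$ is finite-dimensional, and to determine its degrees. The point is that tensoring with an infinite-dimensional module must either lower the generic grade or produce infinite multiplicity.

The definition of generic grade makes sense over $H\otimes B$ for any elementary algebra $B$. For a finitely generated left module $X$ with $g(X)\ge p$, let $\lambda_p(X)$ be the sum of the lengths of its layers modulo modules of grade greater than $p$. By (F1), $\lambda_p$ is finite and additive, and it vanishes exactly when $g(X)>p$.

Call an arbitrary left $H\otimes B$-module \emph{$p$-small} if its finitely generated submodules have generic grade at least $p$ and $\lambda_p$ is bounded on them. Submodules and quotients of $p$-small modules are $p$-small.

\begin{lemma}\label{lem:gr}
Suppose that $B$ is $\mathbb N$-filtered and that $\gr B$ is elementary. Filter $H\otimes B$ by the subspaces $H\otimes B_i$. If $X$ is a $p$-small module with an exhaustive $\mathbb N$-filtration, then $\gr X$ is $p$-small over $H\otimes\gr B$.
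\end{lemma}

\begin{proof}
Applying (F3) to the layers shows that $g(X')=g(\gr X')$ for any finitely generated module $X'$ with a good filtration. So $\kappa(X')=\lambda_p(\gr X')$ is a well-defined additive function on modules with $g\ge p$, and it vanishes when $g>p$.

Choose a finitely generated $X_0\subseteq X$ with $\lambda_p(X_0)$ maximal. For any finitely generated $X'\subseteq X$ we have $g((X'+X_0)/X_0)>p$, and hence $\kappa(X')\le\kappa(X_0)$.

Given finitely many homogeneous elements of $\gr X$, let $X'$ be generated by lifts of them. Give $X'$ the good filtration defined by these generators and their degrees. The image of $\gr X'\to\gr X$ contains the given elements. It has $g\ge p$ and $\lambda_p\le\kappa(X_0)$, as required.
\end{proof}

\begin{proposition}\label{prop:small}
Let $M=\bar z_\alpha M$ be an infinite-dimensional left $H$-module. Let $B$ be elementary, and let $V=z_\alpha V$ be a finitely generated left $H\otimes B$-module. If $M\otl V$ is $p$-small for an integer $p$, then $g(V)>p$.
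\end{proposition}

\begin{proof}
We use induction on the construction of $B$, for all $V$ and $p$ at once.

\emph{The case $B=\kk$.} The generic grade is $0$ or $\infty$, so we may assume that $p=0$. Suppose that $V$ is not torsion. Then $V$ maps onto a nonzero left ideal $L=z_\alpha L$ of $H$, and $X=M\otl L$ is $0$-small. Extend $\lambda_0$ to submodules of $X$ by taking suprema over finitely generated submodules.

Lemma~\ref{lem:iota} and a basis of $M$ embed $X$ in a free $H$-module. Choose a finite set of coordinates whose common kernel $X_0\subseteq X$ has $\lambda_0(X_0)$ minimal. If another coordinate were nonzero on $X_0$, its image would be a nonzero left ideal, on which $\lambda_0$ is positive. Adding this coordinate would lower $\lambda_0(X_0)$. Thus $X_0=0$.

By Lemma~\ref{lem:types}(2), $L$ contains a finite-dimensional faithful $z_\alpha H_t$-submodule $L_0$. As $H_t$ is semisimple, $M\otimes_{H_t}L_0$ is an infinite-dimensional subspace of $X$. Let $K$ be a finite-dimensional subcoalgebra of $H$ containing $L_0$. The formula for $\iota$ shows that all coordinates of elements of this subspace lie in $K$. So the subspace embeds in a finite direct sum of copies of $K$, a contradiction.

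\emph{Filtered deformations.} Choose a good filtration on $V$ and apply the exact functor $M\otl-$. Then $\gr(M\otl V)=M\otl\gr V$, which is $p$-small by Lemma~\ref{lem:gr}. By induction, $g(V)=g(\gr V)>p$.

\emph{Skew polynomial extensions.} Let $B=B'[z;\sigma]$. The preceding argument, applied to the filtration by $z$-degree, lets us assume that $V=\bigoplus_{i\ge0}V_i$ is graded. Since $V$ is noetherian, the kernel and cokernel of $z$ lie in finitely many degrees. Hence $V_{\ge s}\cong B\otimes_{B'}V_s$ for large $s$, while $V/V_{\ge s}$ has a finite filtration with factors killed by $z$. By \eqref{eq:exact}, it suffices to treat these two kinds of modules.

On modules killed by $z$, the generic grade over $H\otimes B$ exceeds that over $H\otimes B'$ by one, by (F4). The submodules are the same over both rings. So if $zV=0$, then $M\otl V$ is $(p-1)$-small over $H\otimes B'$, and induction applies.

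Suppose that $V=B\otimes_{B'}V'$, so that $M\otl V=B\otimes_{B'}(M\otl V')$. As $B$ is free over $B'$ on both sides, $B\otimes_{B'}-$ is exact and preserves the grade of each layer. It therefore preserves $g$ and does not decrease $\lambda_p$. Hence $M\otl V'$ is $p$-small, and $g(V)=g(V')>p$.

\emph{Inverting a normal element.} Let $B=B'[c^{-1}]$, where $cb=\tau(b)c$ for $b\in B'$. Then $B$ is the quotient of $B''=B'[z;\tau^{-1}]$ by the central regular element $zc-1$. The proposition holds for $B''$ by the previous step. By (F4), it holds for $B$, after shifting $p$ by one.
\end{proof}

Put
\[
E^i_\alpha=\Ext^i_H(z_\alpha H_t,H),\qquad d_\alpha=j(z_\alpha H_t),\qquad e_{\alpha\beta}=z_\alpha\bar z_\beta.
\]
The numbers $d_\alpha$ are finite by Theorem~\ref{thm:aus}. The $e_{\alpha\beta}$ are orthogonal central idempotents with sum $1$, and $S(e_{\alpha\beta})=e_{\beta\alpha}$. By Lemma~\ref{lem:types}(1), $e_{\alpha\alpha}$ acts as the identity on $E^i_\alpha$.

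\begin{lemma}\label{lem:d}
Suppose that $A$ is elementary and that $e_{\alpha\beta}\ne0$. Then $d_\alpha=d_\beta$. Every nonzero finitely generated left or right $e_{\alpha\beta}H$-module $M$ has $j(M)\le d_\alpha$, with equality if and only if $M$ is finite-dimensional.
\end{lemma}

\begin{proof}
By \cite[Proposition 4.5(1)]{RWZ2}, $\Ext^i_{H^e}(H,H^e)\cong\Ext^i_H(H_t,H)\otr H^{S^2}$ as bimodules, where the left action is on the second factor. Put $C=e_{\alpha\beta}H$. Multiplying on the left by $e_{\alpha\beta}$ gives
\[
\Ext^i_{C^e}(C,C^e)\cong E^i_\alpha\otr C^{S^2}.
\]
By Lemma~\ref{lem:types}(3), the first nonzero degree is $d_\alpha$. This degree is unchanged when $C$ is replaced by $C^{\op}$, and $S$ identifies $C^{\op}$ with $e_{\beta\alpha}H$. So $d_\alpha=d_\beta$.

Using $S$, we may assume that $M$ is a left module. If $M$ is finite-dimensional, then \cite[Lemma 3.5(2)]{RWZ2} gives $\Ext^i_H(M,H)\cong\Ext^i_H(H_t,H)\otr(M^*)^S$, where $M^*$ is the left dual. The idempotent $e_{\alpha\beta}$ acts as the identity on $(M^*)^S$. Lemma~\ref{lem:types}(3) therefore gives $j(M)=d_\alpha$.

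Suppose that $M$ is infinite-dimensional. Take $V=z_\beta W\cong\Theta(z_\beta H_t)$, so that $M\otl V=\Theta M$. By Theorem~\ref{thm:aus}, $g(V)=d_\beta$ and $g(\Theta M)=j(M)<\infty$. Being finitely generated, $\Theta M$ is $j(M)$-small. Proposition~\ref{prop:small} gives $j(M)<d_\beta$.
\end{proof}

\begin{theorem}\label{thm:AS}
If $A$ is elementary, then $H$ is a finite direct sum of AS Gorenstein weak Hopf algebras.
\end{theorem}

\begin{proof}
For each value $d$ of the $d_\alpha$, let $f_d=\sum_{d_\alpha=d}z_\alpha$. Lemma~\ref{lem:d} gives
\[
f_d=\sum_{d_\alpha=d_\beta=d}e_{\alpha\beta}=\sum_{d_\beta=d}\bar z_\beta=S(f_d).
\]
So $f_d$ lies in $H_t\cap H_s$, and $\Delta(f_d)=(f_d\otimes f_d)\Delta(1)$. Each $f_dH$ is thus stable under $\Delta$ and $S$. By \cite[Lemma 5.3(1)]{RWZ2}, $H=\bigoplus_df_dH$ as weak Hopf algebras.

Let $M$ be a finitely generated left or right $f_dH$-module. By the Auslander condition, $\Ext^i_H(M,H)$ has grade at least $i$. By Lemma~\ref{lem:d}, it is zero for $i>d$ and finite-dimensional for $i=d$. If $M$ is finite-dimensional and nonzero, as $f_dH_t$ is, then $j(M)=d$. Hence $f_dH$ is AS Gorenstein of injective dimension $d$.
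\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:A} and \ref{thm:B}]
Theorem~\ref{thm:B}(1) follows from Proposition~\ref{prop:noeth} and Theorem~\ref{thm:aus}. Part (2) follows from Theorem~\ref{thm:AS}, since a noetherian AS Gorenstein weak Hopf algebra satisfies the Van den Bergh condition \cite[Corollary 4.8]{RWZ2}.

A Hopf algebra of finite uniform dimension has bijective antipode \cite[Theorem 6.1]{Sc}. Since $H_t=\kk$ for a Hopf algebra, Theorem~\ref{thm:AS} produces only one summand. This proves Theorem~\ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
We use convolution powers of $\phi$, as in the construction of Feigin's homomorphisms. Let $A$ be the target of $\phi$, and let $I_s$ be the kernel of
\[
H\to A^{\otimes s},\qquad h\mapsto\phi(h_1)\otimes\dots\otimes\phi(h_s).
\]
Then $I_{s+t}=\Delta^{-1}(I_s\otimes H+H\otimes I_t)$. As $\epsilon(I_1)=0$, the $I_s$ form a descending chain. Each $H/I_s$ is a domain, so $I_{s+1}\ne I_s$ implies $\GKdim H/I_{s+1}\ge\GKdim H/I_s+1$ \cite[Proposition 3.15]{KL}. The chain therefore stabilizes.

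For large $s$, the equality $I_s=I_{2s}$ says that $I_s$ is a biideal, so $I_s=0$. Thus $H$ embeds in the elementary algebra $A^{\otimes s}$. It is a domain of finite GK dimension, hence an Ore domain, and its antipode is bijective by \cite[Theorem 6.1]{Sc}. Proposition~\ref{prop:noeth} and Theorem~\ref{thm:A} now apply. Finally, a noetherian Hopf algebra of finite GK dimension is affine \cite[Corollary 0.3]{HTWZ}.
\end{proof}

The restriction to elementary algebras enters only through Proposition~\ref{prop:small}, whose proof does not handle a general Ore localization.

\begin{question}
Does Theorem~\ref{thm:B}(2) hold for every stratified algebra $A$?
\end{question}

\begin{thebibliography}{HTWZ}

\bibitem[ASZ]{ASZ} K. Ajitabh, S.P. Smith and J.J. Zhang, \emph{Injective resolutions of some regular rings}, J. Pure Appl. Algebra 140 (1999), 1--21.

\bibitem[An]{An} A.Z. Anan'in, \emph{Representability of Noetherian finitely generated algebras}, Arch. Math. 59 (1992), 1--5.

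\bibitem[Bj]{Bj} J.-E. Bj\"ork, \emph{The Auslander condition on Noetherian rings}, Lecture Notes in Math. 1404, Springer, 1989, 137--173.

\bibitem[BNS]{BNS} G. B\"ohm, F. Nill and K. Szlach\'anyi, \emph{Weak Hopf algebras I. Integral theory and $C^*$-structure}, J. Algebra 221 (1999), 385--438.

\bibitem[Br]{Br} K.A. Brown, \emph{Report on AS-Gorenstein Hopf algebras}, arXiv:2605.00774.

\bibitem[BG]{BG} K.A. Brown and K.R. Goodearl, \emph{Homological aspects of Noetherian PI Hopf algebras and irreducible modules of maximal dimension}, J. Algebra 198 (1997), 240--265.

\bibitem[BZ]{BZ} K.A. Brown and J.J. Zhang, \emph{Dualising complexes and twisted Hochschild (co)homology for Noetherian Hopf algebras}, J. Algebra 320 (2008), 1814--1850.

\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{Quantum groups}, Lecture Notes in Math. 1565, Springer, 1993, 31--140.

\bibitem[Ek]{Ek} E.K. Ekstr\"om, \emph{The Auslander condition on graded and filtered Noetherian rings}, Lecture Notes in Math. 1404, Springer, 1989, 220--245.

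\bibitem[HTWZ]{HTWZ} H. Huang, X. Tang, X. Wang and J.J. Zhang, \emph{When are noetherian Hopf algebras affine?}, arXiv:2611.41147.

\bibitem[Jo]{Jo} A. Joseph, \emph{Quantum groups and their primitive ideals}, Springer, 1995.

\bibitem[KL]{KL} G.R. Krause and T.H. Lenagan, \emph{Growth of algebras and Gelfand--Kirillov dimension}, revised ed., Amer. Math. Soc., 2000.

\bibitem[Le]{Le} T. Levasseur, \emph{Some properties of non-commutative regular graded rings}, Glasgow Math. J. 34 (1992), 277--300.

\bibitem[LvO]{LvO} H. Li and F. Van Oystaeyen, \emph{Zariskian filtrations}, Kluwer, 1996.

\bibitem[LWZ1]{LWZ1} D.-M. Lu, Q.-S. Wu and J.J. Zhang, \emph{Homological integral of Hopf algebras}, Trans. Amer. Math. Soc. 359 (2007), 4945--4975.

\bibitem[LWZ2]{LWZ2} D.-M. Lu, Q.-S. Wu and J.J. Zhang, \emph{Hopf algebras with rigid dualizing complexes}, Israel J. Math. 169 (2009), 89--108.

\bibitem[MR]{MR} J.C. McConnell and J.C. Robson, \emph{Noncommutative Noetherian rings}, revised ed., Amer. Math. Soc., 2001.

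\bibitem[NV]{NV} D. Nikshych and L. Vainerman, \emph{Finite quantum groupoids and their applications}, in: New directions in Hopf algebras, MSRI Publ. 43, 2002, 211--262.

\bibitem[RWZ1]{RWZ1} D. Rogalski, R. Won and J.J. Zhang, \emph{A proof of the Brown--Goodearl conjecture for module-finite weak Hopf algebras}, Algebra Number Theory 15 (2021), 971--997.

\bibitem[RWZ2]{RWZ2} D. Rogalski, R. Won and J.J. Zhang, \emph{Homological integrals for weak Hopf algebras}, arXiv preprint, April 2025.

\bibitem[Sch]{Sch} A.H. Schofield, \emph{Stratiform simple Artinian rings}, Proc. London Math. Soc. 53 (1986), 267--287.

\bibitem[Sc]{Sc} A. Sciandra, \emph{A noetherian Hopf algebra has bijective antipode}, arXiv:2610.15473.

\bibitem[Sk]{Sk} S. Skryabin, \emph{Flatness of Noetherian Hopf algebras over coideal subalgebras}, Algebr. Represent. Theory 24 (2021), 851--875.

\bibitem[WZ]{WZ} Q.-S. Wu and J.J. Zhang, \emph{Noetherian PI Hopf algebras are Gorenstein}, Trans. Amer. Math. Soc. 355 (2003), 1043--1066.

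\bibitem[ZZ]{ZZ} W. Zhao and J. Zhou, \emph{GK-homogeneity and minimal prime factors of noetherian Hopf algebras}, arXiv:2612.02956.

\bibitem[Zh]{Zh} G. Zhuang, \emph{Properties of pointed and connected Hopf algebras of finite Gelfand--Kirillov dimension}, J. London Math. Soc. 87 (2013), 877--898.

\end{thebibliography}

\end{document}
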